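\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\bT}{\breve{\Theta}}

\begin{document}
\title[A Heat Flow Proof of Large Deviations for Isoperimetry]{A Heat Flow Proof of the Large Deviations Principle for Isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Yu proved that, on powers of a weighted Riemannian manifold with
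nonnegative Bakry--\'Emery--Ricci curvature, the isoperimetric profile at
exponentially small volumes is determined by the optimal nonlinear
log-Sobolev inequality. The original proof and its recent simplification both
rest on the existence and regularity of isoperimetric minimizers and on the
Heintze--Karcher theorem. We give a short proof that needs none of these. For
the lower bound, the heat flow turns an arbitrary set into an explicit test
density, which is estimated by one differentiation and two applications of
Jensen's inequality. Curvature enters only through the Bakry--\'Emery gradient
estimate. The upper bound follows from the coarea formula and the central
limit theorem, and holds without any curvature assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The isoperimetric problem asks how small the boundary of a set of given
measure can be. Exact answers are rare, but Yu \cite{Yu25} found the
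asymptotic answer for exponentially small sets in product spaces. The purpose
of this paper is to prove his theorem by elementary means. We begin with the
setting.

Let $\M$ be a smooth complete connected Riemannian manifold with distance $d$,
and let $\nu=e^{-V}\mathrm{vol}$ be a probability measure with
$V\in C^{2}(\M)$. Give $\M^{n}$ the product Riemannian metric and the measure
$\nu_{n}=\nu^{\otimes n}$. Write $A^{r}$ for the union of the closed balls of
radius $r$ centered in $A\subseteq\M^{n}$. The boundary measure of a Borel set
and the isoperimetric profile are
\[
\nu_{n}^{+}(A):=\liminf_{r\downarrow0}\frac{\nu_{n}(A^{r})-\nu_{n}(A)}{r},
\qquad
I_{n}(a):=\inf_{\nu_{n}(A)=a}\nu_{n}^{+}(A).
\]
For $\alpha\ge0$, let $\underline{\Lambda}(\alpha)$ and
$\overline{\Lambda}(\alpha)$ be the lower and upper limits of
\[
\frac{I_{n}(e^{-n\alpha})}{e^{-n\alpha}\sqrt{n}}\qquad(n\to\infty),
\]
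and let $\Lambda(\alpha)$ be their common value when they agree.

We also use the usual weighted perimeter
$\Per(A):=\inf\liminf_{j}\int|\nabla f_{j}|\dd\nu_{n}$, where the infimum runs
over bounded Lipschitz functions $f_{j}\to1_{A}$ in $L^{1}(\nu_{n})$. The
functions $(1-d(\cdot,A)/r)_{+}$ show that $\Per\le\nu_{n}^{+}$. For a compact
domain with smooth boundary, both quantities equal the weighted area of the
boundary. The coarea formula states that, for $F\in W^{1,1}(\nu_{n})$ and Borel
$W\subseteq\mathbb{R}$,
\begin{equation}
\int_{W}\Per(\{F\ge y\})\dd y=\int_{\{F\in W\}}|\nabla F|\dd\nu_{n}.
\label{eq:coarea}
\end{equation}

\subsection{Main Results}

Two conditions appear in the theorem.

\begin{condition}[Nonnegative Curvature]\label{cond:curv}
$\mathrm{Ric}+\mathrm{Hess}\,V\ge0$.
\end{condition}

\begin{condition}[Gaussian Integrability]\label{cond:int}
$\int e^{\kappa d(x,x_{0})^{2}}\dd\nu(x)<\infty$ for some $\kappa>0$ and
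$x_{0}\in\M$.
\end{condition}

The relative entropy and the Fisher information of a probability measure
$\mu=\rho\nu$ are
\[
D(\mu\|\nu):=\int\rho\ln\rho\dd\nu,\qquad
I(\mu\|\nu):=4\int|\nabla\sqrt{\rho}|^{2}\dd\nu=\int|\nabla\ln\rho|^{2}\dd\mu,
\]
with $I(\mu\|\nu)=\infty$ if $\sqrt{\rho}\notin W^{1,2}(\nu)$.

\begin{defn}
A \emph{triple} $(\lambda,\mu_{1},\mu_{2})$ consists of $\lambda\in[0,1]$ and
two probability measures $\mu_{i}=\rho_{i}\nu$. If one measure has weight
zero, we take it equal to the other. Put
\[
\bar D:=\lambda D(\mu_{1}\|\nu)+(1-\lambda)D(\mu_{2}\|\nu),\qquad
\bar I:=\lambda I(\mu_{1}\|\nu)+(1-\lambda)I(\mu_{2}\|\nu),
\]
and
\begin{equation}
\bT(\alpha):=\inf\{\bar I:\ \bar D\ge\alpha\}.\label{eq:Theta}
\end{equation}
\end{defn}

Thus $\bT$ is the lower convex envelope of
$\alpha\mapsto\inf\{I(\mu\|\nu):D(\mu\|\nu)\ge\alpha\}$, and
$\bT(D(\mu\|\nu))\le I(\mu\|\nu)$ is the optimal \emph{nonlinear log-Sobolev
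inequality}. Bump functions with small support show that $\bT$ is finite.
Being convex and nondecreasing with $\bT(0)=0$, it is continuous. By
completeness $C_{c}^{\infty}(\M)$ is dense in $W^{1,2}(\nu)$, and entropy is
lower semicontinuous. Hence the infimum in \eqref{eq:Theta} is unchanged if we
require that $\bar D>\alpha$ and that the densities be smooth and compactly
supported. In particular, the second moment restriction in \cite{Yu25} does
not affect $\bT$.

\begin{defn}
Given a triple with $\bar D<\infty$, let
$\mu^{(n)}:=\mu_{1}^{\otimes\lfloor n\lambda\rfloor}\otimes
\mu_{2}^{\otimes(n-\lfloor n\lambda\rfloor)}$. Write $e^{S_{n}}$ for its
density with respect to $\nu_{n}$, and
$D_{n}:=D(\mu^{(n)}\|\nu_{n})=n\bar D+O(1)$. The \emph{conditional typical
sets} of the triple and their normalized perimeters are
\[
A_{n,\epsilon}:=\{S_{n}\ge D_{n}-n\epsilon\},\qquad
R_{n}(\epsilon):=\frac{\Per(A_{n,\epsilon})}{\sqrt{n}\,\nu_{n}(A_{n,\epsilon})}.
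\]
\end{defn}

\begin{thm}[Large Deviations Principle for Isoperimetry \cite{Yu25,Yu26}]
\label{thm:main}
Assume Condition \ref{cond:curv}.
\begin{enumerate}
\item For every $\alpha\ge0$, we have $\Lambda(\alpha)=\sqrt{\bT(\alpha)}$.
\item If Condition \ref{cond:int} fails, then $\Lambda=\bT=0$.
\item The conditional typical sets of any triple that is optimal in
\eqref{eq:Theta} attain $\Lambda(\alpha)$ in the limit $n\to\infty$ followed by
$\epsilon\downarrow0$. Precisely, there are continuous functions $\alpha_{*}$
and $J$ on an interval $(0,\epsilon_{0})$, with $\alpha_{*}(0+)=\alpha$ and
$J(0+)=\Lambda(\alpha)$, such that, as $n\to\infty$,
\[
-\tfrac{1}{n}\ln\nu_{n}(A_{n,\epsilon})\to\alpha_{*}(\epsilon)
\ \text{ for every }\epsilon,\qquad
R_{n}\to J\ \text{ in Lebesgue measure}.
\]
\end{enumerate}
\end{thm}

This is Theorem 1 of \cite{Yu25}, without the auxiliary Ricci or covering
hypothesis made there. That hypothesis was first removed in \cite{Yu26}.

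\begin{rem}
Statement 3 makes precise a clause for which \cite{Yu25} specifies no mode of
convergence. The coarea argument given there measures level sets by weighted
area and bounds the infimum of the perimeter-to-volume ratio over a range of
thresholds. Statement 3 says more: all small thresholds are good, outside a set
whose measure tends to zero. In particular, along a subsequence of dimensions,
$R_{n}(\epsilon)\to J(\epsilon)$ for almost every fixed $\epsilon$. We do not
claim convergence of $R_{n}$ at every single $\epsilon$. We use $\Per$ in this
statement because typical sets are defined only up to null sets; it is the
$L^{1}$-lower semicontinuous envelope of $\nu_{n}^{+}$ \cite{ADG}. Statement 1
concerns $\nu_{n}^{+}$ itself.
\end{rem}

The lower bound in Statement 1 comes from an inequality valid in each
dimension.

\begin{thm}[Finite-Dimensional Bound]\label{thm:finite}
Assume Condition \ref{cond:curv}. Let $s>2$, and let $A\subseteq\M^{n}$ be a
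Borel set of measure $a\in(0,e^{-s^{2}})$. Then
\[
\nu_{n}^{+}(A)\ge\Per(A)\ge
\Big(1-\frac{2}{s}\Big)\,a\,\sqrt{n\,\bT\Big(\frac{\ln(1/a)-s^{2}}{n}\Big)}.
\]
\end{thm}

\subsection{Related Works}

\begin{itemize}
\item \textbf{Proofs through Isoperimetric Minimizers}
\end{itemize}
The lower bound in \cite{Yu25} passes through transport inequalities, the
inherently typical subset lemma, covering arguments and geometric measure
theory. The simplest earlier proof that we know is Yu's second one
\cite{Yu26}. It takes an isoperimetric minimizer $A$ of measure $a$, uses the
growth bound
\begin{equation}
\nu_{n}(A^{r})\le a\,e^{rI_{n}(a)/a},\label{eq:growth}
\end{equation}
and tests the log-Sobolev inequality on an exponential of $d(\cdot,A)$. This
gives Theorem \ref{thm:finite} for $\nu_{n}^{+}$, with a better error term than
ours. The last step is short, and the depth lies in \eqref{eq:growth}, which is
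quoted from \cite{Yu25}. It requires existence of minimizers, their regularity
off a small singular set, the relation between their mean curvature and the
slope of $I_{n}$, and the weighted Heintze--Karcher theorem; see
\cite{Morgan,Milman}. Both papers also use, for the upper bound, the
monotonicity of $I_{n}(a)/a$, which comes from the same theory.

We use none of these results. We do share two ideas with Yu's papers: the test
density is an exponential of a Lipschitz function, as in
\cite[Lemma 2.1]{Yu26}, and the upper bound applies the coarea formula to a
product density, as in \cite{Yu25}.

\begin{itemize}
\item \textbf{Semigroup Methods}
\end{itemize}
Ledoux \cite{Ledoux94} and Bakry and Ledoux \cite{BL} derived isoperimetric
inequalities from log-Sobolev inequalities by heat flow, with a loss in the
constant. It was suggested in \cite{Yu25} that this method does not suffice for
Theorem \ref{thm:main}. Our semigroup ingredients are nevertheless classical.
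The Lipschitz bound in Lemma \ref{lem:heat} is Hamilton's estimate
\cite{Hamilton}, which Ledoux \cite{Ledoux11} used to pass from concentration
to isoperimetry. Inequality \eqref{eq:mean} below is an elementary substitute
for the local Bobkov inequality of \cite{BL}; see \cite{CCZ} for recent uses of
the latter together with hypercontractivity. Our contribution is to combine
these ingredients so that no constant is lost.

\subsection{Proof Idea and Paper Organization}

The distance to an arbitrary set is a poor test function, because a small but
widely scattered part of the set can dominate its neighborhoods. This is why
\cite{Yu26} needs a minimizer. We replace the distance by
\[
w_{t}=\sqrt{\ln(1/P_{t}1_{A})},
\]
where $P_{t}$ is the heat semigroup. This function is Lipschitz, and for every
set $A$ its mean under the diffused set is controlled by $\Per(A)/\nu(A)$. The
test density is then $e^{-(1+w_{t})^{2}}$, normalized.

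Section \ref{sec:heat} constructs this density and Section \ref{sec:lower}
deduces the lower bound. Section \ref{sec:upper} proves the upper bound, which
completes Statement 1. Statements 2 and 3 are proved in Appendices A and B.

\section{From Perimeter to Entropy and Fisher Information}\label{sec:heat}

Throughout this section Condition \ref{cond:curv} holds. Let $P_{t}=e^{tL}$ be
the Markov semigroup generated by $L=\Delta-\nabla V\cdot\nabla$, which is
symmetric in $L^{2}(\nu)$. We use the Bakry--\'Emery gradient estimate: for
bounded Lipschitz $f$,
\begin{equation}
|\nabla P_{t}f|\le P_{t}|\nabla f|.\label{eq:BE}
\end{equation}
See \cite[Section 3.2]{BGL}, or \cite[Section 2.3]{Wang} for drifts of class
$C^{1}$. The following consequences are standard.

\begin{lem}\label{lem:heat}
Let $f$ be Lipschitz with values in a compact subset of $(0,1)$. Put
$u_{t}=P_{t}f$ and $w_{t}=\sqrt{\ln(1/u_{t})}$. Then, for $t>0$,
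\[
\int|\nabla u_{t}|\dd\nu\le\int|\nabla f|\dd\nu,\qquad
|\nabla w_{t}|\le\frac{1}{2\sqrt{t}}.
\]
\end{lem}

\begin{proof}
The first bound is the integral of \eqref{eq:BE}. For the second,
differentiate $r\mapsto P_{r}(u_{t-r}\ln u_{t-r})$, then apply the
Cauchy--Schwarz inequality and \eqref{eq:BE}:
\[
P_{t}(f\ln f)-u_{t}\ln u_{t}
=\int_{0}^{t}P_{r}\Big(\frac{|\nabla u_{t-r}|^{2}}{u_{t-r}}\Big)\dd r
\ge\int_{0}^{t}\frac{(P_{r}|\nabla u_{t-r}|)^{2}}{u_{t}}\dd r
\ge t\,\frac{|\nabla u_{t}|^{2}}{u_{t}}.
\]
Since $f\ln f\le0$, this gives $t|\nabla\ln u_{t}|^{2}\le w_{t}^{2}$. Finally,
$\nabla\ln u_{t}=-2w_{t}\nabla w_{t}$.
\end{proof}

The next proposition is the core of the paper.

\begin{prop}[From a Set to a Test Density]\label{prop:key}
Let $\nu(A)=a>0$, $h>\Per(A)/a$ and $s>2$. There is a probability measure
$\mu$, whose density has a bounded Lipschitz logarithm, such that
\[
D(\mu\|\nu)\ge\ln\frac{1}{a}-s^{2},\qquad
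\sqrt{I(\mu\|\nu)}\le\frac{s}{s-2}\,h.
\]
\end{prop}

\begin{proof}
\emph{Step 1: Heat flow.} Let $\phi(y)=\int_{0}^{y}\sqrt{\ln(1/z)}\dd z$ for
$y\in[0,1]$. Then $\phi(y)\ge y\sqrt{\ln(1/y)}$ and $\phi(1)=\sqrt{\pi}/2<1$.
Approximating $1_{A}$ as in the definition of $\Per$ and truncating, we find a
Lipschitz function $f$, with values in a compact subset of $(0,1)$, such that
\[
b:=\int f\dd\nu\le e\,a,\qquad\int\phi(f)\dd\nu\le b,\qquad
\int|\nabla f|\dd\nu\le hb.
\]
Take $u_{t}$ and $w_{t}$ as in Lemma \ref{lem:heat}. Since
$\phi'(u_{t})=w_{t}$, that lemma gives
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int\phi(u_{t})\dd\nu
=\int w_{t}\,Lu_{t}\dd\nu
=-\int\nabla w_{t}\cdot\nabla u_{t}\dd\nu\le\frac{hb}{2\sqrt{t}}.
\]
Integrating in time,
\begin{equation}
\int w_{t}u_{t}\dd\nu\le\int\phi(u_{t})\dd\nu\le b\,(1+h\sqrt{t}).
\label{eq:mean}
\end{equation}
Fix $t$ by $h\sqrt{t}=s-2$ and put $v=1+w_{t}$. By \eqref{eq:mean}, the mean of
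$v$ under the probability measure $u_{t}\nu/b$ is at most $s$.

\emph{Step 2: The test density.} Define $\mu=Z^{-1}e^{-v^{2}}\nu$, where $Z$ is
the normalizing constant. Note that $e^{-v^{2}}=u_{t}e^{1-2v}$. Jensen's
inequality under $u_{t}\nu/b$ and the bound $v\ge1$ give, respectively,
\[
Z\ge b\,e^{1-2s}\qquad\text{and}\qquad Z\le b/e\le a.
\]
Hence $\int e^{2v}\dd\mu=eb/Z\le e^{2s}$. The function $y\mapsto e^{2\sqrt{y}}$
is increasing and convex on $[1,\infty)$, so a second application of Jensen's
inequality yields $\int v^{2}\dd\mu\le s^{2}$. Therefore
\begin{align*}
D(\mu\|\nu)&=-\ln Z-\int v^{2}\dd\mu\ge\ln\frac{1}{a}-s^{2},\\
I(\mu\|\nu)&=4\int v^{2}|\nabla v|^{2}\dd\mu\le\frac{s^{2}}{t}
=\Big(\frac{sh}{s-2}\Big)^{2}.\qedhere
\end{align*}
\end{proof}

\section{From Log-Sobolev to Isoperimetry}\label{sec:lower}

We first recall why the nonlinear log-Sobolev inequality tensorizes
\cite{PS}. Fix $\alpha>0$ and let $y\mapsto cy-c_{0}$ be a supporting line of
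$\bT$ at $\alpha$. Here $c,c_{0}\ge0$ and $c\alpha-c_{0}=\bT(\alpha)$. Writing
$\Ent_{\nu}(\rho)=\int\rho\ln\rho\dd\nu-\int\rho\dd\nu\,\ln\int\rho\dd\nu$, we
get by homogeneity
\begin{equation}
c\,\Ent_{\nu}(g^{2})\le4\int|\nabla g|^{2}\dd\nu+c_{0}\int g^{2}\dd\nu,
\qquad g\in W^{1,2}(\nu).\label{eq:line}
\end{equation}
Entropy is subadditive: $\Ent_{\nu_{n}}(\rho)$ is at most the sum over $i$ of
the averaged entropies of $\rho$ in the $i$th variable
\cite[Proposition 5.6]{LedouxBook}. Applying \eqref{eq:line} in each variable
gives $cD(\mu\|\nu_{n})\le I(\mu\|\nu_{n})+nc_{0}$. Thus
\begin{equation}
D(\mu\|\nu_{n})\ge n\alpha\quad\Longrightarrow\quad
I(\mu\|\nu_{n})\ge n\bT(\alpha).\label{eq:tensor}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The product $(\M^{n},\nu_{n})$ inherits Condition \ref{cond:curv}, and we may
assume $\Per(A)<\infty$. Apply Proposition \ref{prop:key} on $\M^{n}$, then
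\eqref{eq:tensor} with $n\alpha=\ln(1/a)-s^{2}$, and let
$h\downarrow\Per(A)/a$.
\end{proof}

Now take $a=e^{-n\alpha}$ with $\alpha>0$ in Theorem \ref{thm:finite}. Letting
$n\to\infty$ and then $s\to\infty$, we obtain from the continuity of $\bT$ that
\begin{equation}
\underline{\Lambda}(\alpha)\ge\sqrt{\bT(\alpha)}.\label{eq:lower}
\end{equation}

\section{The Converse: From Isoperimetry to Log-Sobolev}\label{sec:upper}

No curvature assumption is made in this section. We first express the volume
and the perimeter of typical sets in probabilistic terms. Fix a triple with
$\bar D,\bar I<\infty$. For $x\in\mathbb{R}$, write $\tau=D_{n}-x\sqrt{n}$, so
that $A_{n,x/\sqrt{n}}=\{S_{n}\ge\tau\}$, and set
\[
p_{n}(x):=\sqrt{n}\,e^{\tau}\nu_{n}(\{S_{n}\ge\tau\}),\qquad
q_{n}(x):=e^{\tau}\Per(\{S_{n}\ge\tau\}).
\]
Then $R_{n}(x/\sqrt{n})=q_{n}(x)/p_{n}(x)$. Regard
$Y_{n}:=(D_{n}-S_{n})/\sqrt{n}$ as a random variable under $\mu^{(n)}$, and let
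$\xi$ be an independent exponential variable of mean one.

\begin{lem}\label{lem:levels}
The function $p_{n}$ is the density of $Y_{n}+\xi/\sqrt{n}$, and
$p_{n}\le\sqrt{n}$. Moreover, uniformly over Borel sets
$W\subseteq\mathbb{R}$,
\[
\int_{W}q_{n}\dd x=\sqrt{\bar I}\;\mathbb{P}(Y_{n}\in W)+o(1).
\]
\end{lem}

\begin{proof}
The density of $Y_{n}+\xi/\sqrt{n}$ at $x$ is
$\sqrt{n}\,\mathbb{E}[e^{\tau-S_{n}};S_{n}\ge\tau]$, which equals $p_{n}(x)$
and is at most $\sqrt{n}$. The coarea formula \eqref{eq:coarea} for
$F=e^{S_{n}}$ gives
\[
\int_{W}q_{n}\dd x=\mathbb{E}\big[n^{-1/2}|\nabla S_{n}|;\,Y_{n}\in W\big].
\]
Now $|\nabla S_{n}|^{2}$ is a sum of two blocks of i.i.d.\ integrable terms. By
the law of large numbers $|\nabla S_{n}|^{2}/n\to\bar I$ in $L^{1}$, and hence
$n^{-1/2}|\nabla S_{n}|\to\sqrt{\bar I}$ in $L^{1}$.
\end{proof}

The lemma will give a set of nearly the right measure, which we correct by
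multiplying with balls. Fix $x_{0}\in\M$ and let $B_{r}$ be the closed ball of
radius $r$ about it. The function $r\mapsto\nu(B_{r})$ is locally Lipschitz,
because $B_{r'}\setminus B_{r}$ is covered by the image under $\exp_{x_{0}}$ of
the Euclidean annulus with radii $r$ and $r'$. So there is $K=K(\M,\nu)$ such
that every number in $[e^{-2},e^{-1}]$ is the measure of a ball $B$ satisfying
\begin{equation}
\nu(B^{r})\le(1+Kr)\,\nu(B),\qquad0<r\le1.\label{eq:ball}
\end{equation}

\begin{prop}[Upper Bound]\label{prop:upper}
For every $\alpha>0$, we have
$\overline{\Lambda}(\alpha)\le\sqrt{\bT(\alpha)}$.
\end{prop}

\begin{proof}
Fix $\delta>0$ and a triple with smooth compactly supported densities and
$\bar D>\alpha$. For large $N$ we construct a subset of $\M^{N}$ of measure
exactly $e^{-N\alpha}$. Put $n=\lfloor N\alpha/\bar D\rfloor$, so that
$D_{n}=N\alpha+O(1)$ and $N-n$ is of order $N$.

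By the central limit theorem, $Y_{n}$ and $Y_{n}+\xi/\sqrt{n}$ converge in law
to the same Gaussian. It is nondegenerate, since a continuous density other
than $1$ takes more than one positive value. Let $m>0$ be the mass it gives to
$[\delta,2\delta]$. Let $W$ be the set of $x\in[\delta,2\delta]$ such that
$p_{n}(x)\ge1/n$ and $e^{\tau}$ is a regular value of $e^{S_{n}}$. By Sard's
theorem and Lemma \ref{lem:levels},
\[
\int_{W}p_{n}\dd x\ge m-o(1),\qquad
\int_{W}q_{n}\dd x\le\sqrt{\bar I}\,m+o(1).
\]
For large $N$, therefore, some $x\in W$ has
$q_{n}(x)\le(\sqrt{\bar I}+\delta)p_{n}(x)$. The set $A=\{S_{n}\ge\tau\}$ is
then a compact smooth domain with
$\nu_{n}^{+}(A)\le(\sqrt{\bar I}+\delta)\sqrt{n}\,\nu_{n}(A)$. Since
$1/n\le p_{n}(x)\le\sqrt{n}$, its measure is
\[
\nu_{n}(A)=e^{-N\alpha+y},\qquad y=x\sqrt{n}+O(\ln n)\in[1,3\delta\sqrt{n}].
\]

Put $j=\lfloor y\rfloor$ and choose $B$ as in \eqref{eq:ball} with
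$\nu(B)=e^{-y/j}$. The set
\[
A'=A\times\underbrace{B\times\dots\times B}_{j}\times\M^{N-n-j}
\]
has measure $e^{-N\alpha}$. The enlargement of a product lies in the product of
the enlargements, so
\[
\frac{\nu_{N}^{+}(A')}{\nu_{N}(A')}\le\frac{\nu_{n}^{+}(A)}{\nu_{n}(A)}+Kj
\le\big(\sqrt{\bar I}+\delta+3K\delta\big)\sqrt{N}.
\]
Let $N\to\infty$, then $\delta\downarrow0$, and take the infimum over triples.
\end{proof}

Proposition \ref{prop:upper} and \eqref{eq:lower} prove Statement 1 of Theorem
\ref{thm:main} for $\alpha>0$. For $\alpha=0$ both sides vanish, since
$I_{n}(1)=0$.

\section*{Appendix A: The Degenerate Case (Statement 2)}

Suppose that $\bT$ is not identically zero. By convexity it grows at least
linearly at infinity. Theorem \ref{thm:finite} with $n=1$ and $s=4$ then gives
$\kappa>0$ such that $\Per(A)\ge2\kappa a\sqrt{\ln(1/a)}$ whenever $a=\nu(A)>0$
is small enough. The function $m(r)=\nu(\M\setminus B_{r})$ is locally
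Lipschitz, and for almost every $r$,
\[
-m'(r)\ge\nu^{+}(B_{r})\ge\Per(B_{r})=\Per(\M\setminus B_{r}).
\]
Hence $\frac{\mathrm{d}}{\mathrm{d}r}\sqrt{\ln(1/m(r))}\ge\kappa$ for almost
every large $r$ with $m(r)>0$. It follows that $m(r)\le e^{-\kappa^{2}r^{2}/2}$
for large $r$, so Condition \ref{cond:int} holds. Thus the failure of Condition
\ref{cond:int} forces $\bT=0$, and then $\Lambda=0$ by Statement 1. \qed

\section*{Appendix B: Optimality of Typical Sets (Statement 3)}

Lemma \ref{lem:levels} describes thresholds $\epsilon$ of order $n^{-1/2}$. To
reach a fixed $\epsilon$, we apply it to a tilted triple. We use Prokhorov's
theorem \cite{Prokhorov} (see also \cite[Theorem 2.2]{BC}): for i.i.d.\ real
random variables of finite variance whose law has a nonzero absolutely
continuous component, the central limit theorem holds in total variation.

Let $(\lambda,\mu_{1},\mu_{2})$ be optimal in \eqref{eq:Theta}. As $\M$ is
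connected, $\bar I=0$ only if $\mu_{1}=\mu_{2}=\nu$. For $\alpha=0$ this is the
case, the typical sets are $\M^{n}$, and there is nothing to prove. So let
$\alpha>0$. Then $\bar I>0$, and hence $c>0$ in \eqref{eq:line}. The chain
\[
\bar I=c\alpha-c_{0}\le c\bar D-c_{0}\le\bar I
\]
shows that $\bar D=\alpha$ and that each $g=\sqrt{\rho_{i}}$ gives equality in
\eqref{eq:line}.

\emph{Step 1: Tilting.} For $\beta\in(\frac12,1]$, let $\mu_{i,\beta}$ be the
probability measure proportional to $\rho_{i}^{\beta}\nu$. To see that its
Fisher information is finite, perturb $g=\sqrt{\rho_{i}}$ in \eqref{eq:line} in
the direction $\varphi=g\max(g,\eta)^{2\beta-2}$, where $0<\eta<1$. This is
allowed because $\varphi\in W^{1,2}(\nu)$ and $\varphi/g$ is bounded. The first
variation vanishes, so
\begin{align*}
4(2\beta-1)\int_{\{g>\eta\}}g^{2\beta-2}|\nabla g|^{2}\dd\nu
&\le4\int\nabla g\cdot\nabla\varphi\dd\nu
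=\int g\varphi\,(c\ln g^{2}-c_{0})\dd\nu\\
&\le c\int\rho_{i}(\ln\rho_{i})_{+}\dd\nu<\infty.
\end{align*}
Letting $\eta\downarrow0$ gives $I(\mu_{i,\beta}\|\nu)<\infty$. By dominated
convergence, the entropy $\bar D_{\beta}$ and the Fisher information
$\bar I_{\beta}$ of the triple $(\lambda,\mu_{1,\beta},\mu_{2,\beta})$ are
continuous on $(\frac12,1]$. So is
\[
\epsilon(\beta):=\bar D-\lambda\int\ln\rho_{1}\dd\mu_{1,\beta}
-(1-\lambda)\int\ln\rho_{2}\dd\mu_{2,\beta}.
\]

For $\beta<1$, the variable $\ln\rho_{i}$ has finite variance under
$\mu_{i,\beta}$. Unless $\rho_{i}\equiv1$, its law has a nonzero absolutely
continuous component: the set $\{\nabla\rho_{i}\ne0\}$ has positive measure,
and by \eqref{eq:coarea} the law of $\rho_{i}$ on this set charges no Lebesgue
null set. In particular $\epsilon'(\beta)$, which is minus the weighted sum of
the two variances, is negative. Since $\epsilon(1)=0$, the map
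$\beta\mapsto\epsilon(\beta)$ is a homeomorphism from $(\frac12,1)$ onto an
interval $(0,\epsilon_{0})$. Define
\[
\alpha_{*}(\epsilon(\beta)):=\bar D_{\beta},\qquad
J(\epsilon(\beta)):=\sqrt{\bar I_{\beta}}.
\]
These functions are continuous, with $\alpha_{*}(0+)=\alpha$ and
$J(0+)=\sqrt{\bT(\alpha)}=\Lambda(\alpha)$.

\emph{Step 2: Thresholds near a fixed $\epsilon$.} Fix
$\epsilon=\epsilon(\beta)$, and let $Y_{n}$, $p_{n}$ and $q_{n}$ refer to the
tilted triple. Prokhorov's theorem, applied to each nontrivial block of
coordinates, shows that $Y_{n}$ converges in total variation to a Gaussian with
density $\gamma>0$. The same is then true of $Y_{n}+\xi/\sqrt{n}$. By Lemma
\ref{lem:levels},
\[
p_{n}\to\gamma\quad\text{and}\quad q_{n}\to J(\epsilon)\gamma
\quad\text{in }L^{1}(\mathbb{R}).
\]
Tilting changes $S_{n}$ by an affine map, so the typical sets of the original
triple are
\[
A_{n,\epsilon+x/\sqrt{n}}=\{Y_{n}\le\beta x+\theta_{n}\},
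\]
where $\theta_{n}=O(n^{-1/2})$ does not depend on $x$. Consequently
\begin{equation}
\int_{0}^{1}1\wedge\big|R_{n}(\epsilon+x/\sqrt{n})-J(\epsilon)\big|\dd x\to0.
\tag{B.1}\label{eq:local}
\end{equation}
Moreover, $p_{n}\le\sqrt{n}$ gives
$\nu_{n}(A_{n,\epsilon})\le e^{-n\bar D_{\beta}+O(1)}$. In the other direction,
for large $n$ there is $x_{n}\in[-2,-1]$ with $p_{n}(x_{n})\ge1/n$, and
$A_{n,\epsilon}\supseteq\{Y_{n}\le x_{n}\}$. This gives
$\nu_{n}(A_{n,\epsilon})\ge e^{-n\bar D_{\beta}-O(\sqrt{n})}$, and the claim
about volumes follows.

\emph{Step 3: Averaging.} Integrate \eqref{eq:local} over $\epsilon$ in a
compact interval $U\subset(0,\epsilon_{0})$, using dominated convergence.
Exchange the two integrals and shift $\epsilon$ by $x/\sqrt{n}$. Since $J$ is
uniformly continuous near $U$, we obtain
$\int_{U}1\wedge|R_{n}-J|\dd\epsilon\to0$. Thus $R_{n}\to J$ in measure. \qed

\end{document}
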